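\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

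\begin{document}
\title{Multiplicity-free algebras and preprojective components: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chindris, Kinser and Weyman proved that, for a connected algebra with a preprojective component, finite representation type, the dense orbit property and the multiplicity-free property are equivalent. We give a short proof, valid in every characteristic, which needs only King's theorem on stable modules and basic Auslander--Reiten theory. The point is that the Cartan form of a multiplicity-free algebra is positive on a polyhedral cone cut out by the left ideals. This bounds the dimensions of the directing modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of any characteristic. An algebra is a finite-dimensional bound quiver algebra $A=KQ/I$, and a module is a finite-dimensional left module. Section \ref{sect:background} contains the definitions and states the results that we use without proof.

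\subsection{Motivation and context}
Chindris, Kinser and Weyman \cite{CKW} asked when finite representation type can be detected by the geometry of module varieties. They introduced the dense orbit (DO) and multiplicity-free (MF) properties, and showed that each of them detects it in the presence of a preprojective component. The substantial implication is that MF forces finite type.

Their proof rests on the structure theory of tame concealed algebras. By a theorem of Happel and Vossieck \cite{HV}, a counterexample would have a tame concealed quotient. This quotient inherits the MF property because $\SL(\dd)$ is linearly reductive in characteristic zero. One then takes the dimension vector at the mouth of a homogeneous tube, and uses that its module variety is irreducible and has $\PP^1$ as a moduli space \cite{Chi}.

Mousavand and Paquette extended the theorem to generalized standard components, using the structure theory of such components \cite{MP2}. The work closest to ours is their recent theorem that an algebra is MF exactly when its $\tau$-tilting fan contains every rational vector \cite{MP4}. Its proof uses Plamondon's description of $\tau$-regular components. They had earlier produced a rational vector outside the fan for every minimal brick-infinite algebra with infinitely many $\tau$-rigid bricks, by means of their $\tau$-convergence property (\cite[Theorem 6.8]{MP1}, as recalled in \cite[\S 3]{MP3}). Together, these two results also lead from infinitely many $\tau$-rigid bricks to the failure of MF, for such algebras.

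\subsection{Summary of results}
We give a direct proof of the theorem of \cite{CKW} (see Theorem \ref{thm:main}).

\begin{theoremnonum}
For a connected algebra $A$ with a preprojective component, the following are equivalent:
\begin{enumerate}
\item $A$ is representation-finite;
\item $A$ is DO;
\item $A$ is MF.
\end{enumerate}
\end{theoremnonum}

Let $q$ be the quadratic form of the Cartan matrix of $A$, and let $\Gamma$ be the cone of weights that are non-positive on all left ideals. We show that if $A$ is MF, then $q$ is positive on $\Gamma\setminus\{0\}$ (Proposition \ref{prop:positive}). By the pigeonhole principle, the equation $q=1$ then has finitely many solutions in $\Gamma$ (Lemma \ref{lem:roots}). The dimension vector of any sincere, non-projective directing module is determined by such a solution (Lemma \ref{lem:directing}), and the theorem follows.

The argument uses no tame concealed algebras, tubes, or tilting or $\tau$-tilting theory. It does not pass to a minimal algebra of infinite type, and it does not compute any component or moduli space. Apart from King's theorem, which \cite{CKW} also uses, the only geometry in the proof of $(3)\Rightarrow(1)$ is that a variety has finitely many components and that maximal rank is an open condition.

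Several ingredients have earlier sources. The two ideas in Lemma \ref{lem:cokernel}, that a minimal quotient is stable and that a general presentation can be tested against finitely many modules, appear in \cite[Lemma 2.2 and Proposition 2.4]{MP4}, with the same weight $\sigma$. Where that paper computes fibre dimensions on an incidence variety, we use the classical perturbation of a matrix of maximal rank, as in \cite{Fla}. Lemma \ref{lem:roots} is a variant of Drozd's theorem that a weakly positive unit form has finitely many positive roots \cite[\S 1.0]{Rin}. Positivity of the Tits form was related to finite type, for algebras with a preprojective component, by Bongartz \cite{Bon}. The homological facts in Lemma \ref{lem:directing} are standard \cite[\S 2.4]{Rin}. What we add is the positivity of $q$ on $\Gamma$, which joins these ingredients directly.

\section{Background}\label{sect:background}
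\subsection{Module varieties}
Let $Q_0$ be the vertex set of $Q$, and let $e_i\in A$ be the idempotent at $i\in Q_0$. The dimension vector of a module $M$ is $\ddim M=(\dim e_iM)_{i\in Q_0}$. The representations of dimension vector $\dd$ form an affine variety $\module(A,\dd)$. The connected group $\GL(\dd)=\prod_i\GL(\dd(i))$ acts on it by base change and preserves each irreducible component. The orbits are the isomorphism classes.

\begin{definition}[\cite{CKW}]
The algebra $A$ is \emph{DO} if, for all $\dd$, every irreducible component of $\module(A,\dd)$ contains a dense orbit.
\end{definition}

\subsection{Semi-invariants and stable modules}
A \emph{weight} is a vector $\theta\in\ZZ^{Q_0}$. We write $\theta(\dd)=\sum_i\theta(i)\dd(i)$ and $\theta(M)=\theta(\ddim M)$. For a closed $\GL(\dd)$-stable subset $C\subseteq\module(A,\dd)$, put
\[
\SI(C)_\theta=\Big\{f\in K[C] \;\Big|\; f(g^{-1}M)=\prod_{i}\det g(i)^{\theta(i)}\, f(M)\text{ for all } g\in\GL(\dd),\ M\in C\Big\}.
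\]
These are the weight spaces of the ring of semi-invariants $K[C]^{\SL(\dd)}$.

\begin{definition}[\cite{CKW}]
The algebra $A$ is \emph{MF} if $\dim\SI(C)_\theta\leq 1$ for all $\theta$ and all irreducible components $C$ of all the varieties $\module(A,\dd)$.
\end{definition}

A non-zero module $V$ is \emph{$\theta$-stable} if $\theta(V)=0$ and $\theta(U)<0$ for all submodules $0\neq U\subsetneq V$. We use the following part of King's theorem \cite[\S 4, in particular Proposition 4.2]{King}.
\begin{itemize}
\item[(K)] The $\theta$-stable modules of dimension vector $\dd$ define closed points of the projective variety $\Proj\bigoplus_{n\geq0}\SI(\module(A,\dd))_{n\theta}$, and non-isomorphic ones define distinct points.
\end{itemize}

\subsection{Directing modules}
A module $X$ is \emph{sincere} if $e_iX\neq0$ for all $i$. In that case $\Hom_A(P,X)\neq 0$ and $\Hom_A(X,J)\neq0$ for every indecomposable projective $P$ and every indecomposable injective $J$. A \emph{cycle} through an indecomposable module $X$ is a chain $X\to\cdots\to X$ of non-zero maps between indecomposable modules, not all of which are isomorphisms. If there is none, $X$ is \emph{directing}.

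Let $\tau$ be the Auslander--Reiten translation. A component of the Auslander--Reiten quiver is \emph{preprojective} if it is acyclic and each of its modules is $\tau^{-n}P$ for some projective $P$ and some $n\geq0$. Besides the existence of almost split sequences, we need three textbook facts.
\begin{itemize}
\item[(A1)] If $\Hom_A(X,\tau X)=0$, then $\Ext^1_A(X,X)=0$. If $\Hom_A(J,\tau X)=0$ for all injective modules $J$, then $X$ has projective dimension at most one \cite[IV.2.13, IV.2.7]{ASS}.
\item[(A2)] The modules in a preprojective component are directing \cite[IX.1.1]{ASS}.
\item[(A3)] If $A$ is connected and the modules in some component of its Auslander--Reiten quiver have bounded dimension, then $A$ is representation-finite \cite[IV.5.4]{ASS}.
\end{itemize}

\section{General results on MF algebras}
The MF property enters the proof only through the next lemma.

\begin{lemma}\label{lem:stable}
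If $A$ is MF, then for each $\dd$ and $\theta$ there are only finitely many $\theta$-stable modules of dimension vector $\dd$, up to isomorphism.
\end{lemma}
\begin{proof}
Otherwise some irreducible component $C$ of $\module(A,\dd)$ contains two non-isomorphic $\theta$-stable modules $V$ and $V'$. By (K), there are semi-invariants $f,f'$, whose weights are positive multiples of $\theta$, with $f(V)\neq0=f(V')$ and $f'(V)=0\neq f'(V')$. Suitable powers of $f$ and $f'$ have the same weight and are linearly independent on $C$. This contradicts MF.
\end{proof}

Two projective modules $P_0=\bigoplus_i(Ae_i)^{a(i)}$ and $P_1=\bigoplus_i(Ae_i)^{b(i)}$ determine a weight $\theta=a-b$, which we denote by $[P_0]-[P_1]$. For every module $V$ we have
\begin{equation}\label{eq:weight}
\theta(V)=\dim\Hom_A(P_0,V)-\dim\Hom_A(P_1,V).
\end{equation}

\begin{lemma}\label{lem:cokernel}
Let $A$ be MF and let $\theta=[P_0]-[P_1]$. There is a map $f\colon P_1\to P_0$ whose cokernel $M$ is zero or satisfies $\theta(M)>0$.
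\end{lemma}
\begin{proof}
Call a non-zero module $V$ \emph{minimal} if $\theta(V)\leq0$ and $\theta$ is positive on all proper non-zero quotients of $V$. For such a $V$, the weight
\[
\sigma(-)=(\dim V)\,\theta(-)-\theta(V)\dim(-)
\]
vanishes on $V$ and is positive on its proper non-zero quotients, so $V$ is $\sigma$-stable. Since $\sigma$ depends only on $\ddim V$, Lemma \ref{lem:stable} shows that there are finitely many minimal modules $V$ with $\dim V\leq\dim P_0$, up to isomorphism. Finitely many non-empty open subsets of the vector space $\Hom_A(P_1,P_0)$ have a common point. So we can choose $f$ such that, for each of these $V$, the linear map
\[
f_V\colon\Hom_A(P_0,V)\to\Hom_A(P_1,V),\qquad u\mapsto uf,
\]
has the largest possible rank.

Suppose that $M\neq0$ and $\theta(M)\leq0$. Among the non-zero quotients of $M$ on which $\theta$ is non-positive, let $V$ have least dimension. Then $V$ is minimal, and there is a surjection $p\colon P_0\to V$ with $pf=0$. Thus $f_V$ is not injective. As $\theta(V)\leq0$, it is not surjective either, by \eqref{eq:weight}.

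Let $u_1f,\dots,u_rf$ be a basis of the image of $f_V$, and take $w\colon P_1\to V$ outside this image. Since $P_1$ is projective, $w=ph$ for some $h\colon P_1\to P_0$. The $r+1$ maps
\[
w,\quad u_1(f+th),\quad\dots,\quad u_r(f+th)
\]
are linearly independent for $t=0$, hence also for some non-zero $t\in K$. For this $t$ they all lie in the image of $(f+th)_V$, because $w=t^{-1}p(f+th)$. This contradicts the maximality of the rank of $f_V$.
\end{proof}

For a weight $\theta$, put
\[
\dd_\theta=\sum_{j}\theta(j)\ddim Ae_j\in\ZZ^{Q_0},
\qquad
q(\theta)=\theta(\dd_\theta)=\sum_{i,j}\theta(i)\theta(j)\dim e_iAe_j .
\]
If $\theta=[P_0]-[P_1]$, then $\dd_\theta=\ddim P_0-\ddim P_1$. We study the \emph{Cartan form} $q$ on the cone
\[
\Gamma=\{\theta\in\ZZ^{Q_0}\mid\theta(L)\leq0\text{ for all left ideals }L\subseteq A\}.
\]
The left ideals have finitely many dimension vectors, so $\Gamma$ is defined by finitely many inequalities $\theta(L_1)\leq0,\dots,\theta(L_s)\leq0$.

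\begin{prop}\label{prop:positive}
If $A$ is MF, then $q(\theta)>0$ for all non-zero $\theta\in\Gamma$.
\end{prop}
\begin{proof}
Write $\theta=[P_0]-[P_1]$, where $P_0$ and $P_1$ have no common indecomposable summand. If $P_0=0$, then $q(\theta)=\dim\End_A(P_1)>0$.

Otherwise take $f$ as in Lemma \ref{lem:cokernel}, with cokernel $M$ and kernel $N$. The image of $f$ lies in $\rad P_0$, so $M\neq0$ and therefore $\theta(M)>0$. The module $N$ embeds in a free module $A^m$. Intersecting it with $0\subset A\subset A^2\subset\dots\subset A^m$ gives a filtration whose factors are isomorphic to left ideals, so $\theta(N)\leq0$. Since $\dd_\theta=\ddim M-\ddim N$, we get $q(\theta)=\theta(M)-\theta(N)>0$.
\end{proof}

\begin{lemma}\label{lem:roots}
If $A$ is MF, then only finitely many $\theta\in\Gamma$ satisfy $q(\theta)=1$.
\end{lemma}
\begin{proof}
Suppose that $\theta_1,\theta_2,\dots$ are distinct solutions. For each $k\leq s$, the numbers $-\theta_j(L_k)$ are non-negative integers. After passing to a subsequence $s$ times, we may assume that they increase weakly with $j$. Then $\theta_j\pm\theta_i\in\Gamma$ whenever $i<j$. With the bilinear form $(x,y)=q(x+y)-q(x)-q(y)$, Proposition \ref{prop:positive} gives
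\[
0\leq q(\theta_j\pm\theta_i)=2\pm(\theta_j,\theta_i).
\]
So all the integers $(\theta_j,\theta_i)$ lie between $-2$ and $2$.

Choose $r$ such that the $\QQ$-span of $\theta_1,\dots,\theta_r$ contains the whole sequence. By the pigeonhole principle, there are $i<j$ with $(\theta_i,\theta_k)=(\theta_j,\theta_k)$ for all $k\leq r$. Then $\theta_j-\theta_i$ is orthogonal to this span, and in particular to itself. It is thus a non-zero element of $\Gamma$ on which $q$ vanishes, contrary to Proposition \ref{prop:positive}.
\end{proof}

\section{Algebras with a preprojective component}
Directing modules supply solutions of $q=1$ in $\Gamma$, over any algebra.

\begin{lemma}\label{lem:directing}
Let $X$ be a sincere, non-projective directing $A$-module. Then $\ddim X=\dd_\theta$ for some $\theta\in\Gamma$ with $q(\theta)=1$.
\end{lemma}
\begin{proof}
A non-zero, non-invertible endomorphism of $X$ would be a cycle, so $\End_A(X)=K$. A non-zero map from $X$ to an indecomposable projective $P$ would give a cycle $X\to P\to X$, since $X$ is sincere. Hence $\Hom_A(X,L)=0$ for every left ideal $L$.

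The almost split sequence ending in $X$ provides irreducible maps $\tau X\to E\to X$ with $E$ indecomposable. A non-zero map $X\to\tau X$, or a non-zero map $J\to\tau X$ with $J$ indecomposable injective, would give a cycle
\[
X\to\tau X\to E\to X\qquad\text{or}\qquad X\to J\to\tau X\to E\to X .
\]
So by (A1) we have $\Ext^1_A(X,X)=0$, and there is a projective resolution $0\to P_1\to P_0\to X\to0$. The weight $\theta=[P_0]-[P_1]$ satisfies $\dd_\theta=\ddim X$ and, by \eqref{eq:weight},
\[
\theta(-)=\dim\Hom_A(X,-)-\dim\Ext^1_A(X,-).
\]
Therefore $q(\theta)=\theta(X)=1$, and $\theta(L)\leq0$ for every left ideal $L$.
\end{proof}

\begin{prop}\label{prop:bounded}
The directing modules over an MF algebra $A$ have bounded dimension.
\end{prop}
\begin{proof}
Let $X$ be directing, let $e$ be the sum of those $e_i$ with $e_iX=0$, and put $B=A/AeA$. Then $X$ is a sincere directing $B$-module. The algebra $B$ is MF, because each of its module varieties is a module variety of $A$, with the same group action. Either $X$ is one of the finitely many indecomposable projective $B$-modules, or Lemmas \ref{lem:roots} and \ref{lem:directing}, applied to $B$, leave finitely many possibilities for $\ddim X$. Finally, there are only finitely many choices of $e$.
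\end{proof}

\begin{theorem}\label{thm:main}
For a connected algebra $A$ with a preprojective component, the following are equivalent:
\begin{enumerate}
\item $A$ is representation-finite;
\item every irreducible component of every $\module(A,\dd)$ has a dense $\GL(\dd)$-orbit;
\item the ring $K[C]^{\SL(\dd)}$ is multiplicity-free for every irreducible component $C$ of every $\module(A,\dd)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Each component is a finite union of orbits, so one of them is dense.

$(2)\Rightarrow(3)$. If the orbit of $M$ is dense in $C$, then evaluation at $M$ embeds each $\SI(C)_\theta$ in $K$.

$(3)\Rightarrow(1)$. By (A2) and Proposition \ref{prop:bounded}, the modules in the preprojective component have bounded dimension. Now apply (A3).
\end{proof}

\begin{example}
Let $A$ be the path algebra of the Kronecker quiver $1\rightrightarrows2$. Then $q(\theta)=(\theta(1)+\theta(2))^2$, and $\Gamma$ is given by $\theta(2)\leq0$ and $\theta(1)+2\theta(2)\leq0$. For $n\geq2$, Lemma \ref{lem:directing} assigns the weight $(n,1-n)$ to the preprojective module of dimension vector $(n,n+1)$. Consecutive weights differ by $\theta=(1,-1)$, which lies in $\Gamma$ and has $q(\theta)=0$. So $A$ is not MF, by Proposition \ref{prop:positive}. The proof of Lemma \ref{lem:cokernel} breaks down for this $\theta$ because the infinitely many indecomposable modules of dimension vector $(1,1)$ are all minimal.
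\end{example}

\end{document}
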